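\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\vol}{\operatorname{vol}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Monge-Amp\`ere Measures via Partitions of Unity]
{Monge-Amp\`ere Measures for Convex Bodies via Affine Partitions of Unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Burns, Levenberg, Ma'u and
R\'ev\'esz for the measure $(dd^cV_K)^n$, where $V_K$ is the
Siciak-Zaharjuta extremal function of a convex body $K\subset\RR^n$.
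The starting point is that $\cosh V_K$ is the supremum of
$\sum|\ell_j|$ over all ways of writing $1$ as a sum of affine
functions $\ell_j$ which are nonnegative on $K$. This follows from the
supporting hyperplane theorem and function theory in the disk. No
foliation and no approximation of $K$ is needed.
\end{abstract}

\maketitle

\section{Introduction.}\label{sec:intro}

Let $L(\CC^n)$ be the set of plurisubharmonic (psh) functions $u$ on
$\CC^n$ for which $u(z)-\log^+|z|$ is bounded above. The
Siciak-Zaharjuta extremal function of a compact set $K$ is
$$V_K(z):=\sup\{u(z): u\in L(\CC^n),\ u\le 0 \text{ on } K\}.$$
Throughout, $K\subset\RR^n\subset\CC^n$ is a convex body; its interior
$K^o\ne\emptyset$ and its boundary $\partial K$ are taken in $\RR^n$.
We normalize $dd^c=2i\partial\bar\partial$, so that the Monge-Amp\`ere
measure $(dd^cV_K)^n$, which is carried by $K$, has mass $(2\pi)^n$.

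The example to keep in mind is a simplex, with barycentric coordinates
$\ell_0,\dots,\ell_n$. Here a formula of Baran \cite{bar} reads
\begin{equation}\label{simplex}
\cosh V_K(z)=|\ell_0(z)|+\cdots+|\ell_n(z)|.
\end{equation}
Near an interior point of $K$, the behavior of $V_K$ can be read off
from this at once. We use a version of \eqref{simplex} valid for every
convex body to prove the following theorem of Burns, Levenberg, Ma'u
and R\'ev\'esz (\cite{blmr}, Theorems 1.1 and 4.1 and Corollary 4.5).

\begin{theorem}\label{main}
Let $K\subset\RR^n$ be a convex body. For all $x\in K^o$ and
$y\in\RR^n$ the limit
$$\delta_B(x,y):=\lim_{t\to0^+}\frac{V_K(x+ity)}{t}$$
exists. It is continuous in $(x,y)$, is a norm in $y$, and equals
$1/b^*(x,y)$ for $y\ne0$. On $K^o$,
$$(dd^cV_K)^n=\lambda(x)\,dx,\qquad
\lambda(x)=n!\vol(\{y:\delta_B(x,y)\le1\}^*),$$
and $\lambda$ is continuous. Finally, $(dd^cV_K)^n(\partial K)=0$.
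\end{theorem}

\noindent In this statement
$E^*:=\{\xi\in\RR^n:\xi\cdot y\le1\text{ for all }y\in E\}$ is the
polar of $E$. The number $b^*(x,y)$ is the supremum of those $b>0$ for
which, for some $a\in\RR^n$, the (possibly degenerate) ellipse
\begin{equation}\label{ellipse}
r(\theta)=x+a(\cos\theta-1)+by\sin\theta,\qquad\theta\in\RR,
\end{equation}
lies in $K$.

For symmetric $K$ the formula for the measure is due to Bedford and
Taylor \cite{bt}. The general proof in \cite{blmr} starts from the
complex ellipses on which $V_K$ is harmonic. These were obtained from
Lempert's theory in \cite{blm}. The proof also needs their variational
characterization, and the continuity of the foliation they form for a
dense class of bodies \cite{blm2}. The limit is found by comparing
nearby leaves and approximating $K$, and the density then comes from
results of Bedford and Taylor \cite{bt} and Baran \cite{bar2}.

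The work closest to ours is that of Ma'u \cite{mau}, who removed
Lempert's theory from the first of these steps. Using ellipses for the
ball and the simplex, the Robin exponential map, and an induction on
the number of faces, he showed that the extremal function of a polytope
is the maximum of those of its supporting simplices and strips. Our
formula for $V_K$ (Theorem \ref{formula}) is in substance his theorem,
combined with \eqref{simplex} and passed to the limit. What we add is a
direct proof of that formula and a direct passage from it to Theorem
\ref{main}. None of the results just described, including
\eqref{simplex}, is assumed. The general properties of Monge-Amp\`ere
operators that we use are listed in section \ref{sec:main}.

Section \ref{sec:var} contains a duality lemma and the formula for
$V_K$. In section \ref{sec:inscribed} the same lemma solves the
inscribed ellipse problem. Section \ref{sec:main} treats in turn the
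limit, the density and the boundary.

\section{A variational problem for $V_K$.}\label{sec:var}

Let $\calP$ be the convex cone of real affine functions
$\ell\not\equiv0$ on $\RR^n$ with $\ell\ge0$ on $K$. A point
$p\in\RR^n$ belongs to $K$ exactly when $\ell(p)\ge0$ for all
$\ell\in\calP$. We extend $\ell$ to $\CC^n$ by
$\ell(x+iy)=\ell(x)+i\nabla\ell\cdot y$. If $x_0\in K^o$ and
$d:=\operatorname{dist}(x_0,\partial K)$, then
$d|\nabla\ell|\le\ell(x_0)$ for $\ell\in\calP$. Hence $\ell(x_0)>0$ and
\begin{equation}\label{harnack}
|\ell(z)-\ell(x_0)|\le\frac{|z-x_0|}{d}\,\ell(x_0),\qquad z\in\CC^n.
\end{equation}

A {\it partition} is a finite family $(\ell_j)$ in $\calP$ with
$\sum_j\ell_j\equiv1$. We write $\sup_{(\ell_j)}$ for the supremum over
all partitions. The following is an instance of the usual duality of
convex programming.

\begin{lemma}\label{duality}
Let $q:\calP\to[0,\infty)$ satisfy $q(t\ell)=tq(\ell)$ for $t>0$, and
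suppose that $S:=\sup_{(\ell_j)}\sum_jq(\ell_j)$ is positive and
finite. Then $C\ge S$ if and only if there is $w\in\RR^n$ with
\begin{equation}\label{dual}
q(\ell)\le C\ell(w)\quad\text{for all }\ell\in\calP.
\end{equation}
\end{lemma}

\begin{proof}
Summing \eqref{dual} over partitions gives $S\le C$. For the converse,
define on $\calP$
$$Q(\ell):=\sup\Bigl\{\sum_{j=1}^mq(\ell_j):
m\ge1,\ \ell_j\in\calP,\ \sum_{j=1}^m\ell_j=\ell\Bigr\}.$$
Then $Q\ge q\ge0$, $Q(1)=S$, and $Q$ is positively homogeneous and
superadditive, hence concave. It is finite: for a large constant $t$ we
have $t-\ell\in\calP$, so $Q(\ell)\le Q(t)=tS$. As $K$ is compact, $1$
is an interior point of $\calP$ in the space of affine functions. Thus
the graph of $Q$ has a supporting hyperplane there; i.e., there is a
linear functional $\Lambda$ with
$$Q(\ell)\le S+\Lambda(\ell-1),\qquad\ell\in\calP.$$
Testing this on the positive constants gives $\Lambda(1)=S$, so
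$q\le Q\le\Lambda$. The functional $\Lambda/S$ sends $1$ to $1$ and is
therefore evaluation at some $w\in\RR^n$. Hence
$0\le q(\ell)\le S\ell(w)$, and \eqref{dual} holds for all $C\ge S$.
\end{proof}

\begin{theorem}\label{formula}
For every $z\in\CC^n$,
\begin{equation}\label{cosh}
\cosh V_K(z)=\sup_{(\ell_j)}\sum_j|\ell_j(z)|.
\end{equation}
In particular, $V_K$ is continuous and psh.
\end{theorem}

\begin{proof}
Call the right side $S(z)$. By \eqref{harnack},
$1\le S(z)\le1+|z-x_0|/d$. Thus $S$ is a finite convex function and is
continuous. Since a continuous supremum of psh functions is psh, only
\eqref{cosh} needs proof. Fix $z$, and note that $V_K(z)\ge0$.

\vskip4pt
{\sl Step 1}: $\cosh V_K(z)\le S(z)$. Take any $\sigma>0$ with
$C:=\cosh\sigma\ge S(z)$. Lemma \ref{duality} gives $w\in\RR^n$ with
$|\ell(z)|\le C\ell(w)$ for all $\ell\in\calP$. Consider the affine
combination
$$g(\zeta):=\frac{z-2C\zeta w+\zeta^2\bar z}{1-2C\zeta+\zeta^2}$$
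of $z$, $w$ and $\bar z$. For $|\zeta|=1$, dividing numerator and
denominator by $-2\zeta$ shows that $g(\zeta)$ is real and that
$$\ell(g(\zeta))=\frac{C\ell(w)-\Re(\bar\zeta\,\ell(z))}{C-\Re\zeta}
\ge0,\qquad\ell\in\calP.$$
So $g$ maps the unit circle into $K$. In the closed unit disk the
denominator of $g$ has just one zero, a simple one at $e^{-\sigma}$. If
$u\in L(\CC^n)$ and $u\le0$ on $K$, then
$$u(g(\zeta))+\log\Bigl|\frac{\zeta-e^{-\sigma}}{1-e^{-\sigma}\zeta}\Bigr|$$
is bounded above near $e^{-\sigma}$, hence extends subharmonically
across that point, and is $\le0$ on the circle. The maximum principle
at $\zeta=0$ gives $u(z)\le\sigma$. Thus $V_K(z)\le\sigma$.

\vskip4pt
{\sl Step 2}: $\cosh V_K(z)\ge S(z)$. Let $(\ell_j)$ be a partition
with $\sum_j|\ell_j(z)|=\cosh\sigma$, $\sigma>0$. We must show that
$V_K(z)\ge\sigma$. The map $\phi(\zeta):=(1+\zeta)/(1-\zeta)$ has
positive real part in the unit disk, and it takes the circle
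$|\zeta|=e^{-\sigma}$ onto the circle with center $\coth\sigma$ and
radius $1/\sinh\sigma$. So we can choose numbers $\omega_j$, and then
$\eta_j$, all of modulus one, with
$$\omega_j\ell_j(z)=|\ell_j(z)|,\qquad
\phi(\eta_je^{-\sigma})=\frac{\cosh\sigma-\omega_j}{\sinh\sigma}.$$
With this choice the function
$$H(\xi,\zeta):=\sum_j\ell_j(\xi)\,\phi(\eta_j\zeta),
\qquad\xi\in\CC^n,\ |\zeta|<1,$$
vanishes at $(z,e^{-\sigma})$. Now $H(\xi,0)=1$, and the Taylor
coefficients of $H$ in $\zeta$ are affine in $\xi$. Hence, for $\zeta$
near $0$,
\begin{equation}\label{series}
\frac1{H(\xi,\zeta)}=1+\sum_{k\ge1}p_k(\xi)\zeta^k
\end{equation}
with polynomials $p_k$ of degree at most $k$.

For $\xi\in K$ the function $H(\xi,\cdot)$ has positive real part in
the disk, and so does $f:=1/H(\xi,\cdot)$. This gives Carath\'eodory's
bound: for $0<\rho<1$,
$$|p_k(\xi)|\rho^k=\Bigl|\frac1\pi\int_0^{2\pi}
e^{-ik\theta}\Re f(\rho e^{i\theta})\,d\theta\Bigr|\le2\Re f(0)=2.$$
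Thus $|p_k|\le2$ on $K$. Using $\frac1k\log|p_k/2|$ in the definition
of $V_K$, we get $|p_k(z)|\le2e^{kV_K(z)}$. For $\xi=z$ the series
\eqref{series} therefore converges in the disk $|\zeta|<e^{-V_K(z)}$,
where its product with $H(z,\cdot)$ is identically $1$. The zero
$e^{-\sigma}$ cannot lie in this disk, so $\sigma\le V_K(z)$.
\end{proof}

\section{The inscribed ellipse problem.}\label{sec:inscribed}

The quantity $b^*$ comes from approximation theory. If $p$ is a real
polynomial with $|p|\le1$ on $K$, restricting $p$ to the ellipses
\eqref{ellipse} as in Sarantopoulos \cite{sar} gives
$$|\nabla p(x)\cdot y|\le\frac{\deg p}{b^*(x,y)}\sqrt{1-p(x)^2}.$$
Baran's method \cite{bar2} gives this inequality with $\delta_B$ in
place of $1/b^*$. The identity $\delta_B=1/b^*$ thus says that the two
methods agree. We will show that both sides are equal to
\begin{equation}\label{delta}
\delta(x,y):=\sup_{(\ell_j)}
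\Bigl(\sum_j\frac{(\nabla\ell_j\cdot y)^2}{\ell_j(x)}\Bigr)^{1/2},
\qquad x\in K^o,\ y\in\RR^n.
\end{equation}

\begin{proposition}\label{norm}
For each $x\in K^o$, $\delta(x,\cdot)$ is a norm. The functions
$\delta$ and $\lambda(x):=n!\vol(\{y:\delta(x,y)\le1\}^*)$ are
continuous.
\end{proposition}

\begin{proof}
Let $x_0$ and $d$ be as in \eqref{harnack}. Then $\delta(x_0,\cdot)$ is
a supremum of seminorms, and $\delta(x_0,y)\le|y|/d$ because
$d|\nabla\ell_j|\le\ell_j(x_0)$. For $y\ne0$ and small $t>0$ the two
functions $x\mapsto\frac12\pm t\,x\cdot y$ form a partition, so
$\delta(x_0,y)>0$. If $|x-x_0|\le\epsilon d$ with $\epsilon<1$, then
\eqref{harnack} gives
$$(1+\epsilon)^{-1/2}\delta(x_0,\cdot)\le\delta(x,\cdot)
\le(1-\epsilon)^{-1/2}\delta(x_0,\cdot).$$
Hence $(1+\epsilon)^{-n/2}\le\lambda(x)/\lambda(x_0)\le
(1-\epsilon)^{-n/2}$, and both functions are continuous.
\end{proof}

\begin{proposition}\label{bstar}
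For $x\in K^o$ and $y\ne0$, $\delta(x,y)=1/b^*(x,y)$.
\end{proposition}

\begin{proof}
In \eqref{ellipse}, use $w:=r(\pi)=x-2a$ as the parameter instead of
$a$. For $\ell\in\calP$,
$$\ell(r(2\theta))=\ell(x)\cos^2\theta
+2b(\nabla\ell\cdot y)\cos\theta\sin\theta+\ell(w)\sin^2\theta.$$
Since $\ell(x)>0$, this quadratic form is nonnegative exactly when
$$q(\ell):=\frac{(\nabla\ell\cdot y)^2}{\ell(x)}\le b^{-2}\ell(w).$$
The ellipse lies in $K$ if and only if this holds for all
$\ell\in\calP$. By Lemma \ref{duality}, such a $w$ exists if and only
if $b^{-2}\ge\delta(x,y)^2$.
\end{proof}

\section{Main result.}\label{sec:main}

We begin with the limit. It is obtained with the real part allowed to
vary, and this uniformity is what will give the density.

\begin{theorem}\label{limit}
For every $x_0\in K^o$,
$$\frac{V_K(x+iy)}{\delta(x_0,y)}\to1
\qquad\text{as } x+iy\to x_0,\ y\ne0.$$
In particular, the limit $\delta_B$ exists and equals $\delta$.
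\end{theorem}

\begin{proof}
Let $z=x+iy$ satisfy $|z-x_0|\le\epsilon d$ with $\epsilon<1$. For
$\ell\in\calP$,
$$|\ell(z)|-\ell(x)=\frac{(\nabla\ell\cdot y)^2}{|\ell(z)|+\ell(x)},$$
and by \eqref{harnack} the denominator lies between
$2(1-\epsilon)\ell(x_0)$ and $2(1+\epsilon)\ell(x_0)$. Sum over a
partition and take the supremum. By \eqref{cosh} and \eqref{delta},
$$\frac{\delta(x_0,y)^2}{1+\epsilon}\le2\bigl(\cosh V_K(z)-1\bigr)
\le\frac{\delta(x_0,y)^2}{1-\epsilon}.$$
The first claim follows, since $V_K(z)\to0$ and $2(\cosh t-1)/t^2\to1$
as $t\to0$. For the second, take $z=x_0+ity$; the case $y=0$ is
trivial.
\end{proof}

To compute the measure $\mu:=(dd^cV_K)^n$ we use three standard facts.
See \cite{bt82} and \cite[Chapters 3 and 5]{kli} for the first two, and
\cite[Chapter 1]{gut} for the third.
\begin{enumerate}
\item[(a)] For continuous psh functions, the rule
$dd^cu\wedge T:=dd^c(uT)$ defines closed positive currents
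$dd^cu_1\wedge\cdots\wedge dd^cu_k$. They are symmetric in the $u_j$,
invariant under holomorphic changes of coordinates, and weakly
continuous under locally uniform convergence of the $u_j$.
\item[(b)] The measure $\mu$ is carried by $K$ and has mass
$M:=(2\pi)^n$.
\item[(c)] If $f$ is convex on $\RR^n$, with subdifferential
$\partial f$, then $E\mapsto\vol(\partial f(E))$ is a Borel measure. It
equals $\det D^2f\,dy$ for smooth $f$, and it is weakly continuous
under locally uniform convergence of $f$.
\end{enumerate}

For smooth convex $f$, regarded as a function of $x+iy$ that depends
only on $y$, one computes $(dd^cf(y))^n=n!\det D^2f(y)\,dx\,dy$. If $N$
is a norm, then $\partial N(\RR^n)=\partial N(0)=\{N\le1\}^*$, so its
measure in (c) is a point mass at $0$. Mollifying $N$ and using (a) and
(c), we find
\begin{equation}\label{model}
(dd^cN(y))^n=n!\vol(\{N\le1\}^*)\,dx,
\end{equation}
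a measure carried by $\RR^n$.

We compare $V_K$ with this model. Comparisons of this kind go back to
Levenberg \cite{lev} and Bedford and Taylor \cite{bt} (see also
\cite{bar2}), and the next lemma and its proof are well known.

\begin{lemma}\label{contact}
Let $u\le v$ be continuous psh functions on an open set. Then
$(dd^cu)^n(E)\le(dd^cv)^n(E)$ for every Borel set $E\subset\{u=v\}$.
\end{lemma}

\begin{proof}
By inner regularity we may take $E$ compact. The functions
$v_k:=\max(u+1/k,v)$ equal $u+1/k$ near $E$ and tend uniformly to $v$.
By weak convergence and the compactness of $E$,
\[
(dd^cu)^n(E)=\limsup_{k\to\infty}\,(dd^cv_k)^n(E)\le(dd^cv)^n(E).
\qedhere
\]
\end{proof}

\begin{corollary}\label{density}
On $K^o$ we have $\mu=\lambda(x)\,dx$.
\end{corollary}

\begin{proof}
Fix $c>1$ and $x_0\in K^o$. By Theorem \ref{limit}, on a small ball
$U\subset\CC^n$ about $x_0$,
$$c^{-1}\delta(x_0,y)\le V_K(x+iy)\le c\,\delta(x_0,y),$$
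and all three functions vanish on $U\cap\RR^n$. Lemma \ref{contact} and
\eqref{model} give
$$c^{-n}\lambda(x_0)\,dx\le\mu\le c^n\lambda(x_0)\,dx
\qquad\text{on }U\cap\RR^n.$$
As $\lambda$ is continuous and positive, it follows that
$c^{-n-1}\lambda\,dx\le\mu\le c^{n+1}\lambda\,dx$ near each point of
$K^o$, and hence on all of $K^o$. Let $c\to1$.
\end{proof}

For the boundary we dilate $K$ about an interior point, taken as the
origin. As $s\to1^+$, the function $V_K(sx)$ will be at least of order
$\sqrt{s-1}$ at each point of $\partial K$, while its $\mu$-integral is
only $O(s-1)$.

\begin{proposition}\label{boundary}
We have $\mu(\partial K)=0$.
\end{proposition}

\begin{proof}
Translate so that $0\in K^o$. Write $v:=V_K$ and, for $1<s\le2$,
$u_s(z):=v(sz)$. Both estimates come from the identity
\begin{equation}\label{dilate}
\ell(sz)=s\ell(z)-(s-1)\ell(0).
\end{equation}

\vskip4pt
{\sl Step 1}: pointwise bounds. By \eqref{cosh} and \eqref{dilate}, and
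by the convexity of $\cosh$, respectively,
\begin{align*}
\cosh u_s&\le\cosh v+(s-1)(\cosh v+1),\\
\cosh(sv)&\ge\cosh v+(s-1)\,v\sinh v.
\end{align*}
Let $D:=\{v\le2\}$. This set contains $K$, and it is compact because
$v(z)\ge\log|z|-\log\max_K|x|$. We have $t\sinh t>\cosh t+1$ for
$t\ge2$, and $2\cosh2+1<\cosh3$. Therefore
\begin{equation}\label{upper}
u_s\le sv\ \text{ off }D,\qquad u_s\le3\ \text{ on }D.
\end{equation}
Next, given $x\in\partial K$, choose $\ell\in\calP$ with $\ell(x)=0$
and $\ell\le1$ on $K$. Using the partition $(\ell,1-\ell)$ in
\eqref{cosh}, we get $\cosh u_s(x)\ge1+2(s-1)\ell(0)$. Since
$\ell(0)>0$,
\begin{equation}\label{lower}
\lim_{s\to1^+}\frac{u_s(x)}{s-1}=+\infty,\qquad x\in\partial K.
\end{equation}

\vskip4pt
{\sl Step 2}: the integral. Put $W:=\max(u_s,sv)$ and
$\nu:=(dd^cW)^n$. By \eqref{upper}, $W=sv$ off $D$, so $\nu$ is carried
by $D$. By (a), $\nu-s^n\mu=dd^cT$, where
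$$T:=(W-sv)\sum_{k=0}^{n-1}(dd^cW)^k\wedge(s\,dd^cv)^{n-1-k}$$
is a positive current with compact support. Thus, for every smooth psh
function $\psi$ on $\CC^n$,
$$\int\psi\,d\nu-s^n\int\psi\,d\mu=\int dd^c\psi\wedge T\ge0.$$
Taking $\psi=\pm1$ shows that $\nu$ has mass $s^nM$. Taking
mollifications of $u_s$ shows that
$s^n\int u_s\,d\mu\le\int u_s\,d\nu$.

On $s^{-1}K\subset K$ we have $u_s=W=0$, so Lemma \ref{contact} gives
$$\nu(s^{-1}K)\ge(dd^cu_s)^n(s^{-1}K)=\mu(K)=M.$$
Hence the set where $u_s>0$ has $\nu$-measure at most $(s^n-1)M$. As
$0\le u_s\le3$ on $D$, we conclude that
\begin{equation}\label{integral}
\int u_s\,d\mu\le\int u_s\,d\nu\le3(s^n-1)M.
\end{equation}
Divide by $s-1$ and let $s\to1^+$ along a sequence. The right side
stays bounded, so \eqref{lower} and Fatou's lemma force
$\mu(\partial K)=0$.
\end{proof}

Theorem \ref{main} is now proved. Theorem \ref{limit} gives
$\delta_B=\delta$; Propositions \ref{norm} and \ref{bstar} give the
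stated properties of $\delta_B$ and $\lambda$; and Corollary
\ref{density} and Proposition \ref{boundary} determine the measure.

\begin{remark}
In the arXiv version of \cite{blmr}, the equality $\mu(\partial K)=0$
is deduced by dominated convergence from an exhaustion $K_j\nearrow K$
whose densities are said to increase to $\lambda$. At a fixed interior
point they in fact decrease; for $K_j=[-r_j,r_j]$ they are
$2(r_j^2-x^2)^{-1/2}$. Some estimate is therefore needed to keep mass
from collecting on $\partial K$. In the proof above, \eqref{integral}
plays this role.
\end{remark}

\end{document}
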